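# Steady states of the BGK equation in bounded domains, arbitrarily far from equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the stationary nonlinear BGK equation has a solution in every bounded $C^1$ domain of dimension at most three, for every Knudsen number and every wall temperature bounded above and below. Inflow data are also covered. No smallness, convexity or velocity truncation is assumed. The collision frequency is constant, or more generally bounded above and below. In dimensions one and two the solutions have finite mass. In dimension three they have finite velocity moments of all orders $q\ge 2/3$, in particular finite energy; we do not prove that their total mass is finite.

## 1. Introduction

### The problem

Let $1\le d\le N\le 3$. Let $\Omega\subset\mathbb R^d$ be bounded, open and connected, with $C^1$ boundary and outward normal $n$. Write $v=(\bar v,v')\in\mathbb R^d\times\mathbb R^{N-d}$ and $Z=\Omega\times\mathbb R^N$. For $N=3$, the cases $d=1,2,3$ describe a gas in a slab, a cylinder and a vessel. The stationary BGK equation is

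$$\bar v\cdot\nabla_x f=\nu(\rho,T)\,(M-f),\qquad M=\frac{\rho}{(2\pi T)^{N/2}}e^{-|v-u|^2/2T},\tag{1}$$

where $(\rho,\rho u,N\rho T)=\int(1,v,|v-u|^2)f\,dv$. We assume that $\nu$ is continuous and $0<\nu_-\le\nu\le\nu_+<\infty$. The standard case is constant $\nu$, the inverse Knudsen number.

Give $\Gamma_\pm=\{(x,v)\in\partial\Omega\times\mathbb R^N:\pm\bar v\cdot n>0\}$ the measure $|\bar v\cdot n|\,dS\,dv$, and write $\int_\pm$ for the corresponding integrals. Let $f_\pm$ be the traces, $\mathcal R$ the specular reflection, and $j(x)=\int_{\bar v\cdot n>0}f_+\,\bar v\cdot n\,dv$ the outgoing flux. The boundary condition is

$$f_-=(1-\alpha)\mathcal Rf_++\alpha\,k(x)\,\mu(x,v),\qquad 0<\alpha\le1.\tag{2}$$

Here $\mu$ is measurable, even in $v'$ (no condition if $d=N$), and satisfies, for some $c_0>0$,

$$\int_{\bar v\cdot n<0}\mu\,|\bar v\cdot n|\,dv=1,\qquad c_0e^{-|v|^2/c_0}\le\mu\le c_0^{-1}e^{-c_0|v|^2}.\tag{3}$$

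The main example is a *wall Maxwellian*, $\mu\propto e^{-|v-U(x)|^2/2\theta(x)}$, with $\theta$, $1/\theta$ and the tangential wall velocity $U\in\mathbb R^d$ bounded. We consider two problems.

* **(W) Walls:** $k=j$. This is Maxwell's condition, and $\alpha=1$ is diffuse reflection.
* **(I) Inflow:** $k=k_0$ is given and lies between two positive constants.

A *solution* is a function $f>0$ with the following properties. First, $\int(1+|v|^2)f\,dv<\infty$ for almost every $x$. Second, along almost every chord $t\mapsto(x+t\bar v,v)$, it is absolutely continuous up to the endpoints and satisfies (1). Third, its endpoint values $f_\pm$ belong to $L^1(\Gamma_\pm)$ and satisfy (2).

### Previous results

Perthame [14] solved the time-dependent equation with constant $\nu$ for large data in 1989. That theory rests on mass and entropy bounds inherited from the initial datum. The stationary problem has no such bounds, and the known large-data results are one-dimensional.

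* Ukai [15] treated large inflow data on an interval.
* Evans and Menegaki [8] treated two diffuse walls for $d=N=1$ and $\nu=1/\kappa$. They require $\kappa^2\theta_1>\gamma_2$ and $\sqrt{\theta_2}-\sqrt{\theta_1}\ge\gamma_1\kappa^{1/2}\theta_2^{1/4}$ for certain constants $\gamma_i>0$.
* Slab problems for the ellipsoidal model are studied in [4, 5].

In bounded domains of higher dimension, recent BGK results concern evolution near equilibrium [6, 12].

For the Boltzmann equation, steady states in general domains with non-isothermal walls are known for small temperature variation [7, 13]. Arkeryd and Nouri obtained large solutions in a slab [2] and, for inflow data, in higher dimension with a truncation at small velocities [3].

### New results

Set $\gamma=0$ if $d\le2$ and $\gamma=2/3$ if $d=3$. Let $\sigma=(f-M)\log(f/M)\ge0$.

**Theorem 1.** *Problem (I) has a solution. For every $J>0$, problem (W) has a solution with $\int_{\partial\Omega}j=J$. These solutions satisfy:*

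1. $\int_Z|v|^q(f+M)<\infty$ *for every $q\ge\gamma$.*
2. $\int_Z\sigma<\infty$, $\int_\Omega T^{-1}<\infty$ *and* $\operatorname{ess\,inf}\rho>0$.
3. $\operatorname{div}_x\int\bar v\,\chi f\,dv=0$ *in distributions, for $\chi=1,v_i,|v|^2$.*
4. *If $\mu$ is a wall Maxwellian and $\theta$ is not almost everywhere constant, then $\int_Z\sigma>0$.*

**Corollary 2.** *Let $\nu$ be constant. For $d\le2$, problem (W) has a solution of any prescribed positive mass. For $d=3$ it has a solution of any prescribed positive energy. For $d=1$, the statement about mass also holds for the collision frequency $\nu=\rho$.*

To my knowledge, Theorem 1 is the first large-data existence theorem for (1) in dimensions two and three. In dimension one it removes both conditions in the existence statement of [8].

We do not prove uniqueness, and we do not treat $\nu=\rho$ for $d\ge2$. For $d=3$, the mass of particles faster than $w$ is $O(w^{-2/3})$, but finiteness of the total mass remains open.

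### Method

We follow the approach of Jang and Velázquez [11] to a body heated by radiation, where the Planck distribution plays the role of $M$. They integrate along rays to get a nonlocal equation for the local equilibrium, with a strictly positive boundary source, and apply Schauder's theorem. They also identify the entropy production with a boundary flux.

Their a priori bound is a maximum principle, which is unavailable for the system $(\rho,u,T)$. We replace it by inserting the positive boundary source into the entropy production. This gives $\int T^{-1}\le C$, so cold regions are small. Combining entropy production with a lower bound is an idea that goes back to Arkeryd and Nouri [1]. Two further estimates are the main new steps.

* **Mass (Section 5).** Cold regions are so small that a long free flight rarely ends at a point as cold as its start. By time reversal, it also rarely starts at a point as cold as its end. Every flight does one or the other, and this bounds the mass (weighted by $|v|^{2/3}$ if $d=3$).
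* **Concentration (Section 6).** A virial identity for a nonlinear function of $f$ replaces the missing entropy bound.

## 2. Preliminaries

After dilating $x$ and multiplying $f$ by a constant, we may assume that $\nu\le1$, and that $J=1$ or $\int k_0=1$. Positive constants $c,C$ depend only on the data and on the order of the moment considered, unless stated otherwise.

**Transport.** Let $\tau(x,v)$ be the first time $t>0$ at which $x+t\bar v\notin\Omega$. By Sard's theorem, almost every line in a given direction meets $\partial\Omega$ only transversally. Hence

$$\int_ZF=\int_-\int_0^{\tau(y,v)}F(y+t\bar v,v)\,dt,\tag{4}$$

and the entry-to-exit map $\Gamma_-\to\Gamma_+$ preserves measure. The solution $f=\mathcal T(S,g)$ of $\bar v\cdot\nabla_xf+f=S$, $f_-=g$ is

$$f(y+t\bar v,v)=e^{-t}g(y,v)+\int_0^te^{r-t}S(y+r\bar v,v)\,dr.\tag{5}$$

For $S,g\ge0$ and any weight $\psi(v)\ge0$,

$$\int_Z\psi f+\int_+\psi f=\int_Z\psi S+\int_-\psi g.\tag{6}$$

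In particular, $(S,g)\mapsto(f,f_+)$ is bounded on $L^1$. Also

$$\int_Z\psi f=\int_Z(1-e^{-\tau})\psi S+\int_-(1-e^{-\tau})\psi g,$$

and $1-e^{-\tau}\le\sqrt\tau\le C|\bar v|^{-1/2}$. This gives a gain of moments in the spirit of [14]:

$$\int_Z|v|^{q+1/2}f\le C\int_Zw_qS+C\int_-w_qg,\qquad w_q=|v|^{q+1/2}|\bar v|^{-1/2}.\tag{7}$$

**Maxwellians.** Put

$$p=\rho T,\qquad s=(T+|u|^2)^{1/2},\qquad A=\rho(2\pi T)^{-N/2},\qquad \eta=(v-u)/\sqrt T,$$

so that $M=Ae^{-|\eta|^2/2}$. Scaling and Jensen's inequality give

$$\int|v|^qM\,dv\asymp\rho s^q\quad(q\ge0),\qquad \rho s^q\le\int|v|^qf\,dv\quad(q\ge2).\tag{8}$$

If $f$ is even in $v'$, then $u'=0$ and

$$\int w_qM\,dv\le C\rho s^q.\tag{9}$$

Indeed, $w_q\le C|\bar v|^q+C|v'|^{q+1/2}|\bar v|^{-1/2}$. Under $M/\rho$, the factors $|v'|^{q+1/2}$ and $|\bar v|^{-1/2}$ are independent, with means $O(T^{q/2+1/4})$ and $O(T^{-1/4})$.

**Entropy.** Let $h(z)=z\log z$, with negative part $h^-$. We use the classical inequalities

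$$\int h(M)\,dv\le\int h(f)\,dv,\qquad h^-(z)\le|v|^2z+Ce^{-|v|^2/2}.\tag{10}$$

Jensen's inequality with the weight $e^{-|v|^2}$ gives

$$\begin{aligned}h\Big(\int_Zf\Big)&\le\int_Zh(f)+C\int_Z(1+|v|^2)f,\\ \int_{\partial\Omega}h(j)&\le\int_+h(f)+C\int_+(1+|v|^2)f.\end{aligned}\tag{11}$$

The second line is a form of the Darrozès–Guiraud inequality.

Suppose $S\ge0$ and $g>0$ have finite mass, energy and entropy, and let $f=\mathcal T(S,g)$. Integrating $h'(f)(S-f)\le h(S)-h(f)$ along chords gives

$$\int_Zh(f)+\int_+h(f)\le\int_Zh(S)+\int_-h(g).\tag{12}$$

Convexity and (3) give

$$\int_-h\big((1-\alpha)\mathcal Rf_++\alpha k\mu\big)\le(1-\alpha)\int_+h(f)+\alpha\int_{\partial\Omega}\big(h(k)+Ck\big).\tag{13}$$

Finally, for $\lambda\ge1$,

$$f\le e^\lambda M+\frac{2\sigma}\lambda,\qquad M\le e^\lambda f+\frac{2\sigma}\lambda,\qquad (f-M)_+^2\le f\sigma.\tag{14}$$

For the first inequality, note that $f\ge e^\lambda M$ implies $\sigma\ge\lambda f/2$. The second is symmetric. The third follows from $\log(f/M)\ge1-M/f$.

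**Averaging lemma** (Golse, Lions, Perthame and Sentis [10]). *If $(F_i)$ and $(\bar v\cdot\nabla_xF_i)$ are weakly relatively compact in $L^1(Z)$, and $\chi(v)$ is bounded with compact support, then $(\int\chi F_i\,dv)$ is relatively compact in $L^1(\Omega)$.*

The case $N>d$ follows from the case $N=d$ by first integrating $\chi F_i$ in $v'$.

## 3. A damped problem

**Proposition 3.** *Let $0<\varepsilon\le1/2$ and $a=1-\varepsilon$. There is $f>0$, even in $v'$, with $(1+|v|^2+|\log f|)f$ integrable on $Z$ and on $\Gamma_\pm$, which solves*

$$\bar v\cdot\nabla_xf=a\nu(M-f)-\varepsilon f\tag{15}$$

*and (2), with $\int_{\partial\Omega}k=1$. In case (I), $k=k_0$. In case (W), $k=aj+\kappa$ for a constant $\kappa>0$.*

*Proof.* In this proof constants may depend on $\varepsilon$. Let $k_*=1$ in case (W) and $k_*=\operatorname{ess\,inf}k_0$ in case (I). Consider pairs $(S,g)\in L^1(Z)\times L^1(\Gamma_-)$ of finite energy, even in $v'$, with $S\ge0$ and $g\ge\alpha k_*\mu$.

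Given such a pair, let $f=\mathcal T(S,g)>0$. Set $k=aj+1$ in case (W) and $k=k_0$ in case (I). With $\ell=\int k$ and $\nu_f=\nu(\rho/\ell,T)$, define

$$\Phi(S,g)=\big(a\nu_fM+a(1-\nu_f)f,\ (1-\alpha)\mathcal Rf_++\alpha k\mu\big).$$

*An invariant set.* Let $E_0,E_1,E_2$ be the values of $\int_Z\psi S+\int_-\psi g$ for $\psi=1,|v|^2,w_2$. Let $E_3=\int_Zh(S)+\int_-h(g)$. Denote their values at $\Phi(S,g)$ by $\tilde E_i$, and put $b=1-\alpha\varepsilon\ge\max(a,1-\alpha)$. Then

$$\tilde E_0\le bE_0+C,\qquad \tilde E_1\le bE_1+C(1+E_0),$$

$$\tilde E_i\le bE_i+C(1+E_0+E_1)\quad(i=2,3).$$

For $i\le2$ these follow from (6) and (9).

For $i=3$, convexity and (10) bound the entropy of the first component of $\Phi$ by $a\int_Zh(f)$. Since $h(k)\le ah(j)+C$, inequalities (11) and (13) bound the entropy of the second by $b\int_+h(f)+C(1+E_0+E_1)$. The bound on $h^-$ lets us replace $a$ by $b$, and (12) gives the claim.

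Since $b<1$, we can successively choose large $R_0,\dots,R_3$ so that the set $\mathcal C$ of pairs with $E_i\le R_i$ is nonempty and invariant under $\Phi$. It is convex and closed, since entropy is lower semicontinuous on sets of bounded energy. It is weakly compact by the Dunford–Pettis theorem. Its weak topology is metrizable because $L^1$ is separable.

*Continuity.* Let $(S_i,g_i)\rightharpoonup(S,g)$ in $\mathcal C$. By linearity, $f_i$ and its outgoing trace converge weakly, and $\ell_i\to\ell$. By (7), $\int_Z|v|^{5/2}f_i\le C$. The averaging lemma therefore gives convergence in $L^1(\Omega)$ of the moments of order at most two.

Along a subsequence, $M_i\to M$ and $\nu_{f_i}\to\nu_f$ almost everywhere, since $\rho,T>0$. The masses converge, so $M_i\to M$ in $L^1(Z)$ by Scheffé's lemma. The limit does not depend on the subsequence, so $\Phi(S_i,g_i)\rightharpoonup\Phi(S,g)$.

The Schauder–Tychonoff theorem gives a fixed point. The function $f/\ell$ has the stated properties. ∎

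In Sections 4–6, $f$ denotes this solution and $m=\int_Zf$. **All constants are now independent of $\varepsilon$.** Note that $f=\mathcal T(S,f_-)$ with $0\le S=a\nu M+a(1-\nu)f\le f+M$.

## 4. Moments, entropy production and temperature

**Lemma 4.** *We have*

$$\alpha\int_{\partial\Omega}j+\varepsilon m=\alpha,\qquad \int_\pm(1+|v|^2)f+\varepsilon\int_Z(1+|v|^2)f\le C,\tag{16}$$

*and $\int_Z|v|^q(f+M)\le C_q$ for every $q\ge2$.*

*Proof.* For $\psi=\psi(|\bar v|,|v'|)$ with $0\le\psi\le C(1+|v|^2)$, equations (15) and (2) give

$$\alpha\int_+\psi f+\int_Z(\varepsilon+a\nu)\psi f=\int_Za\nu\psi M+\alpha\int_-\psi k\mu.\tag{17}$$

The choices $\psi=1$ and $\psi=|v|^2$, together with (2), prove (16).

Multiply (15) by $x\cdot\bar v$. The collision term integrates to zero, so

$$\int_Z|\bar v|^2f=\int_+(x\cdot\bar v)f-\int_-(x\cdot\bar v)f+\varepsilon\int_Z(x\cdot\bar v)f\le C.$$

Now (17) with $\psi=|\bar v|^2$ gives $\int_Z|\bar v|^2M\le C$. Since $u'=0$, we get $\int\rho s^2\le C$, which is the case $q=2$.

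Suppose $\int\rho s^q\le C$ for some $q\ge2$. Use (17) with $\psi=\min(w_q,R)$ and let $R\to\infty$. By (9) and (2), the integrals $\int_Zw_q(f+M)$ and $\int_\pm w_qf$ are bounded. Then (7) and (8) give the bound of order $q+1/2$. Induction and interpolation finish the proof. ∎

**Lemma 5.** *We have $\int_Z\sigma+\varepsilon\int_Zf\log^+f\le C$, and $\varepsilon m\to0$ as $\varepsilon\to0$.*

*Proof.* Along almost every chord,

$$\frac d{dt}\big(h(f)-f\big)=-a\nu\sigma+a\nu(M-f)\log M-\varepsilon h(f).$$

The middle term is integrable on $Z$. Indeed, $\int|\eta|^2(f+M)\,dv=2N\rho$, and $\rho\log A=\int h(M)\,dv+N\rho/2$ is integrable by (10). The $v$-integral of this term vanishes, because $\log M$ is a combination of $1,v,|v|^2$.

Integrate, and use $\int_+f\le\int_-f$ and (13):

$$\int_Za\nu\sigma+\varepsilon\int_Zh(f)+\alpha\int_+h(f)\le\alpha\int_{\partial\Omega}h(k)+C.\tag{18}$$

We claim that $\int h(k)\le\int h(j)+C$. This is clear in case (I). In case (W), $k\le j+\kappa$ and $\kappa\le1/|\partial\Omega|$. Since $z\log^+z$ is nondecreasing and convex,

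$$k\log^+k\le j\log^+j+\kappa(1+k),$$

which proves the claim.

By (11) and (16), the boundary entropies in (18) now cancel up to a constant. Thus

$$\int_Za\nu\sigma+\varepsilon\int_Zh(f)\le C.$$

By (10) and (16), $\varepsilon\int_Zh^-(f)\le C$, which gives the first assertion. By (11), $\varepsilon m\log m\le C$. Hence either $m\le\varepsilon^{-1/2}$ or $\varepsilon m\le2C/\log(1/\varepsilon)$. ∎

Let $V=\{1\le|\bar v|\le2,\ |v'|\le1\}$. Keeping only the boundary term in (5) gives, for some $c_1>0$,

$$f\ge f_b,\qquad f_b(y+t\bar v,v):=c_1k(y)\mathbf 1_V(v)\quad\text{for }(y,v)\in\Gamma_-,\ 0\le t\le\tau(y,v).\tag{19}$$

**Lemma 6.** *We have $k\ge c$ almost everywhere. Consequently $f\ge c$ on $\Omega\times V$.*

*Proof.* Only case (W) needs proof. We use a chain argument of the kind used for stochastic billiards [9].

For distinct $x,y\in\partial\Omega$, write $x\sim y$ if the open segment between them lies in $\Omega$ and is transversal to $\partial\Omega$ at both ends. This relation is symmetric, and it is open in $\partial\Omega\times\partial\Omega$ because the boundary is $C^1$.

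Every $x$ has a partner. This is clear for $d=1$. For $d\ge2$, follow an inward ray from $x$ to its first exit. The directions with tangential exit are critical values of $y\mapsto(y-x)/|y-x|$ on $\partial\Omega\setminus\{x\}$, so they form a null set by Sard's theorem. It follows that the classes of points joined by finite chains are open.

There is only one class. Otherwise $\partial\Omega$ splits into two disjoint nonempty compact sets with no related pair between them. Take a shortest path in $\overline\Omega$ from one set to the other; it exists because $\overline\Omega$ is compact and rectifiably connected. By minimality its interior avoids $\partial\Omega$, so it is a segment, and it is normal to $\partial\Omega$ at both ends. Its endpoints are therefore related, a contradiction.

Now use $k\ge j/2$ and (19), and change variables from directions to boundary points:

$$k(x)\ge c\int_{y\sim x}\frac{|(x-y)\cdot n(x)|\,|(x-y)\cdot n(y)|}{|x-y|^{d+1}}\,k(y)\,dS(y).$$

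Iterate this along a chain from $x$ to $y$. Every pair $(x,y)$ then has a neighbourhood $O\times O'$, independent of $\varepsilon$, such that

$$\operatorname*{ess\,inf}_Ok\ge c_{x,y}\int_{O'}k.$$

Cover $\partial\Omega\times\partial\Omega$ by finitely many such products $O_i\times O_i'$. For each $x$, the sets $O_i'$ with $x\in O_i$ cover $\partial\Omega$. Since $\int k=1$, this gives $k\ge c$. ∎

**Lemma 7.** $\int_\Omega T^{-1}\le C$.

*Proof.* Fix $x$. On at least half of $V$ we have $v\cdot u\le0$, and hence $|v-u|\ge1$. Since $A=pT^{-1}(2\pi T)^{-N/2}$, we also have $\log A\le p+\frac1{4T}+C$. So on this half of $V$, Lemma 6 gives

$$\log(f/M)\ge\lambda:=\frac1{4T}-p-C.$$

If $\lambda\ge1$, then $\sigma\ge\lambda f/2\ge c\lambda$ there. In all cases,

$$T^{-1}\le C\Big(1+p+\int\sigma\,dv\Big).$$

Integrate and use Lemmas 4 and 5. ∎

The next lemma prevents the wall flux from concentrating.

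**Lemma 8.** $\int_\pm f\log^+f\le C$.

*Proof.* Since $f_b\le f$ and $M\le A$,

$$f_b\log^+f_b\le f_b\log^+(f/M)+f_b\log^+A\le2\sigma+f_bF,\qquad F:=1+\log^+A.$$

We have $F\le1+C\log(1+p+1/T)$, so $F$ is bounded in $L^4(\Omega)$ by Lemmas 4 and 7. By (4), polar coordinates about $y$, and Hölder's inequality,

$$\int_Zf_bF\le C\int_{\partial\Omega}k(y)\int_\Omega\frac{F(x)}{|x-y|^{d-1}}\,dx\,dS(y)\le C.$$

Thus $\int_Zf_b\log^+f_b\le C$. By (4), this integral equals

$$\int_{\partial\Omega}c_1k\log^+(c_1k)\left(\int_{V\cap\{\bar v\cdot n<0\}}\tau\,|\bar v\cdot n|\,dv\right)dS.$$

The inner integral is at least $c$, by the uniform interior cone property of $\Omega$. Hence $\int h(k)\le C$.

Now (18) bounds $\int_+h(f)$ from above, and (13) then bounds $\int_-h(f)$. The negative parts are controlled by (10) and (16). ∎

## 5. The mass estimate

**Proposition 9.** $\int_Z|v|^\gamma(f+M)\le C$.

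*Proof.* Let $\Lambda\ge1$, to be chosen later; constants below do not depend on it. Put

$$L=L(v)=\Lambda|v|^{-\gamma/2},\qquad \phi(v)=|v|^\gamma\mathbf 1_{|v|\le1},\qquad X=\int_\Omega\rho s^\gamma.$$

Then $\phi\le1$, $\phi L\le\Lambda$ and $\phi L^2\le\Lambda^2$. Also $X<\infty$ by Proposition 3.

*Step 1: long flights rarely reach colder points.* Let $B_x=\{z\in\Omega:T(z)\le T(x)\}$. By Lemma 7, $|B_x|\le C\min(1,T(x))$. Define

$$P_\pm(x,v)=\frac1L\int_L^{2L}\mathbf 1_{B_x}(x\pm t\bar v)\,dt.$$

We claim that, for almost every $x$,

$$\int|v|^\gamma MP_\pm\,dv\le C\Lambda^{-d}\rho s^\gamma.\tag{20}$$

Let $d\le2$. The $\bar v$-marginal of $M$ is at most $\rho T^{-d/2}$, and $|B_x|\le CT^{d/2}$. For $t\ge\Lambda$ this gives

$$\int M\,\mathbf 1_{B_x}(x\pm t\bar v)\,dv\le\rho T^{-d/2}t^{-d}|B_x|\le C\Lambda^{-d}\rho,$$

which proves (20).

Let $d=3$. Write $v=\xi\omega$ with $|\omega|=1$, and substitute $r=t\xi$. Then $|v|^{2/3}L^{-1}dt=\Lambda^{-1}dr$. On the range of integration $r\ge\Lambda\xi^{2/3}$, so the Jacobian $\xi^2$ is at most $\xi^{2/3}r^2/\Lambda^2$. The left side of (20) is therefore at most

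$$\Lambda^{-3}\int_{S^2}\left(\int_0^\infty\mathbf 1_{B_x}(x\pm r\omega)\,r^2\,dr\right)\left(\int_0^\infty\xi^{2/3}M(x,\xi\omega)\,d\xi\right)d\omega.$$

Since $|\xi\omega-u|\ge|\xi-u\cdot\omega|$, the second factor is at most $C\rho T^{-1}s^{2/3}$. The first integrates over $S^2$ to $|B_x|\le CT$. This proves (20).

*Step 2: $f$ decreases little along a flight.* Put $\zeta=\sigma+\varepsilon^2f$, so that $\int_Z\zeta\le C$. By (14) and (15), along chords,

$$\frac d{dt}\sqrt f\ge-\tfrac12\big(\sqrt\sigma+\varepsilon\sqrt f\big)\ge-\sqrt{\zeta/2}.$$

By the Cauchy–Schwarz inequality, for $0\le t\le\min(2L,\tau(x,v))$,

$$f(x,v)\le2f(x+t\bar v,v)+Q(x,v),\qquad Q:=2L\int_0^{\min(2L,\tau)}\zeta(x+r\bar v,v)\,dr.\tag{21}$$

Fubini's theorem gives $\int_Z\phi Q\le4\Lambda^2\int_Z\zeta\le C\Lambda^2$.

*Step 3: one end of each flight is the colder one.* On $\{\tau\le2L\}$, take $t=\tau$ in (21). By (4),

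$$\int_{\{\tau\le2L\}}\phi f\le4\int_+\phi Lf+C\Lambda^2\le C\Lambda^2.$$

On $\{\tau>2L\}$, take $t\in[L,2L]$ and $z=x+t\bar v$. Either $z\in B_x$ or $x\in B_z$. In the first case use $f\le3M+2\sigma$ at $(x,v)$, which follows from (14). In the second case use (21) and then the same inequality at $(z,v)$. In both cases,

$$f(x,v)\le3M(x,v)\mathbf 1_{B_x}(z)+6M(z,v)\mathbf 1_{B_z}(x)+2\sigma(x,v)+4\sigma(z,v)+Q(x,v).$$

Average over $t$, multiply by $\phi$ and integrate. In the terms evaluated at $z$, change variables from $x$ to $z$ at fixed $(t,v)$. Adding the two regions and using (20), we get

$$\int_Z\phi f\le\int_Z\phi M(3P_++6P_-)+C\Lambda^2\le C\Lambda^{-d}X+C\Lambda^2.$$

On the other hand, (8), (14) and Lemmas 4 and 5 give

$$X\le C\int_Z|v|^\gamma M\le C\int_Z\phi f+C.$$

Choose $\Lambda$ large enough to absorb $X$. Then $X$ and $\int_Z\phi f$ are bounded. The region $|v|>1$ is covered by Lemma 4. ∎

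Together with Lemma 4, this proves

$$\int_Z|v|^q(f+M)+\int_\Omega\rho s^q\le C_q\qquad\text{for all }q\ge\gamma.\tag{22}$$

## 6. Absence of concentration

**Proposition 10.** $\int_Z|\bar v|^2f\sqrt{\log^+f}\le C$.

*Proof.* For $R>0$, define $\beta$ by $\beta(0)=0$ and $\beta'(z)=\min(R,\sqrt{\log^+z})$. Then

$$0\le\beta(z)\le z\beta'(z)\le z\sqrt{\log^+z},\qquad |\beta'(z)-\beta'(w)|\le|\log(z/w)|^{1/2}.$$

Integrate the derivative of $(x\cdot\bar v)\beta(f)$ along chords:

$$\begin{aligned}\int_Z|\bar v|^2\beta(f)={}&\int_+(x\cdot\bar v)\beta(f)-\int_-(x\cdot\bar v)\beta(f)+\varepsilon\int_Z(x\cdot\bar v)f\beta'(f)\\&+\int_Za\nu\,(x\cdot\bar v)\big(\beta'(f)-\beta'(A)\big)(f-M).\end{aligned}$$

We could insert $\beta'(A)$ because $A$ depends only on $x$ and $\int\bar v(f-M)\,dv=0$.

The first three terms on the right are bounded by the Cauchy–Schwarz inequality, (16), and Lemmas 5 and 8. For the last term,

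$$|\beta'(f)-\beta'(A)|\le|\log(f/M)|^{1/2}+|\eta|.$$

The first summand contributes at most

$$C\Big(\int_Z|v|^2|f-M|\Big)^{1/2}\Big(\int_Z\sigma\Big)^{1/2}\le C.$$

For the second, use $\int|\eta|^2(f+M)\,dv=2N\rho$ and Cauchy–Schwarz in $v$:

$$\int_Z|v|\,|\eta|\,(f+M)\le C\int_\Omega\rho s\le C.$$

The last bound is (22) with $q=1\ge\gamma$.

Let $R\to\infty$. Since $\int_0^z\sqrt{\log^+w}\,dw\ge\frac z2\big(\sqrt{\log^+z}-1\big)$, the proposition follows. ∎

## 7. Proof of Theorem 1

Write $f_\varepsilon$ for the solutions of Proposition 3. Let $\varepsilon\to0$ along a sequence, passing to subsequences as needed. Put

$$V_R=\{|\bar v|\ge1/R,\ |v|\le R\},\qquad Z_R=\Omega\times V_R.$$

**Weak limits.** By Proposition 10, $(f_\varepsilon)$ is uniformly integrable on each $Z_R$. By (14) and Lemma 5, so is $(M_\varepsilon)$. A diagonal argument gives $f$ such that $f_\varepsilon\rightharpoonup f$ in every $L^1(Z_R)$. By Lemma 8 and (16), $(f_\varepsilon)_\pm\rightharpoonup g_\pm$ in $L^1(\Gamma_\pm)$. By Lemma 6, $f\ge c$ on $\Omega\times V$.

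**Convergence of the fields.** Let $\chi\in\{1,v_i,|v|^2\}$. The averaging lemma, applied to $\mathbf 1_{V_R}f_\varepsilon$, gives

$$\int_{V_R}\chi f_\varepsilon\,dv\to\int_{V_R}\chi f\,dv\quad\text{in }L^1(\Omega).\tag{23}$$

To control the remaining velocities, consider

$$G_\varepsilon=p_\varepsilon+T_\varepsilon^{-1}+\int(\sigma_\varepsilon+|v|^3f_\varepsilon)\,dv.$$

This is bounded in $L^1(\Omega)$, so $|\{G_\varepsilon>Y\}|\le C/Y$. Where $G_\varepsilon\le Y$, we have $\rho_\varepsilon=p_\varepsilon/T_\varepsilon\le Y^2$. At such points, for $R\ge e^2$, apply (14) with $\lambda=\frac12\log R$ on $\{|\bar v|<1/R\}$:

$$\int_{V_R^c}f_\varepsilon\,dv\le\frac Y{R^3}+CY^{2+d/2}R^{1/2-d}+\frac{4Y}{\log R}.$$

By Hölder's inequality, at the same points,

$$\int_{V_R^c}|v|^2f_\varepsilon\,dv\le Y^{2/3}\Big(\int_{V_R^c}f_\varepsilon\,dv\Big)^{1/3}.$$

Thus $\int_{V_R^c}(1+|v|^2)f_\varepsilon\,dv\to0$ in measure as $R\to\infty$, uniformly in $\varepsilon$.

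Together with (23) and monotone convergence, this shows that $\int(1+|v|^2)f\,dv<\infty$ almost everywhere, and that $\int\chi f_\varepsilon\,dv\to\int\chi f\,dv$ in measure. The lower bound on $\Omega\times V$ gives $\rho\ge c$ and $T>0$.

Hence, along a subsequence, $(\rho_\varepsilon,u_\varepsilon,T_\varepsilon)\to(\rho,u,T)$ almost everywhere. So $\nu_\varepsilon\to\nu(\rho,T)$ boundedly almost everywhere. By Vitali's theorem, $M_\varepsilon\to M$ in every $L^1(Z_R)$, where $M$ is the Maxwellian of $f$.

**The equation and the boundary condition.** The sources $S_\varepsilon$ converge weakly in each $L^1(Z_R)$ to $S=\nu M+(1-\nu)f$. The operator $\mathcal T$ is linear, bounded, and commutes with multiplication by $\mathbf 1_{V_R}$. Therefore $f=\mathcal T(S,g_-)$ and $f_\pm=g_\pm$. This is (1) along almost every chord.

In case (I), condition (2) passes to the weak limit. In case (W), $j_\varepsilon\rightharpoonup j$, and $\int j_\varepsilon\to1$ by (16) and Lemma 5. Hence

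$$\kappa_\varepsilon|\partial\Omega|=1-(1-\varepsilon)\int j_\varepsilon\to0.$$

So $k_\varepsilon\rightharpoonup j$, and (2) holds with $k=j$ and $\int j=1$. In both cases $k\ge c$, so $f>0$ by (5).

**Assertions 1–3.** Assertions 1 and 2 follow from (22) and Lemmas 5 and 7, by Fatou's lemma and weak lower semicontinuity. Here we use that $\sigma$ is a nonnegative convex function of $(f,M)$.

For assertion 3, equation (15) gives

$$\operatorname{div}_x\int\bar v\chi f_\varepsilon\,dv=-\varepsilon\int\chi f_\varepsilon\,dv.$$

The right side tends to zero in $L^1(\Omega)$ by Lemmas 4 and 5. For $R\ge1$, outside $V_R$ we have

$$|\bar v\chi|\le CR^{-1/3}\big(|v|^{2/3}+|v|^4\big).$$

By (22), $\bar v\chi f_\varepsilon\rightharpoonup\bar v\chi f$ in $L^1(Z)$, and the assertion follows.

**Assertion 4.** Suppose $\sigma=0$ almost everywhere. Then $f=M$, and $f$ is constant along almost every chord.

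The function $\log f$ is integrable on $\Omega\times V$ and is a quadratic polynomial in $v$. Its coefficients are therefore integrable in $x$. The cubic terms in $\bar v\cdot\nabla_x\log f=0$ give $\nabla(1/T)=0$ in distributions, so $T$ is a constant $T_0$.

For almost every $(y,v)\in\Gamma_-$, both $f_-(y,\xi v)$ and $\mathcal Rf_+(y,\xi v)$ then have the form

$$\exp\big(a_0+a_1\xi-\xi^2|v|^2/2T_0\big)$$

for almost every $\xi>0$. By (2) and $k>0$, the function $\xi\mapsto e^{\xi^2|v|^2/2T_0}\mu(y,\xi v)$ is a linear combination of two real exponentials. Its behaviour as $\xi\to\infty$ forces $\theta(y)=T_0$. So $\theta$ is almost everywhere constant. ∎

**Proof of Corollary 2.** For constant $\nu$, problem (W) is invariant under multiplication of $f$ by a positive constant. This gives the first two statements.

For the third, we use the classical mass coordinate, as in [2]. Let $\Omega=(0,\ell)$ and let $m>0$ be the desired mass. Take a solution $F(y,v)$ with $\nu=1$ on $(0,m)$ and the same wall data. Since $c\le\rho_F<\infty$ almost everywhere, we can scale $F$ so that $\int_0^m\rho_F^{-1}\,dy=\ell$.

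The map $x(y)=\int_0^y\rho_F^{-1}$ has an almost everywhere positive derivative, so its inverse $y(x)$ is absolutely continuous. Then $f(x,v)=F(y(x),v)$ satisfies $v_1\partial_xf=\rho(M-f)$ and (W), and its mass is $m$. ∎
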